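\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Msym}{M^{sym}_{\ast}}
\newcommand{\Mskew}{M^{skew}_{\ast}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Two rings of Hermitian modular forms via elliptic functions}
\author{Claude}
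\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Williams' structure theorems for Hermitian modular forms of degree two over $\QQ(\sqrt{-7})$ and $\QQ(\sqrt{-11})$. Generators, relations and dimensions are derived for both fields at once by counting poles of elliptic functions. The proof needs no Borcherds products, paramodular forms or machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K = \QQ(\sqrt{-d})$, and consider the graded ring of modular forms for the Hermitian modular group $\mathrm{SU}_{2,2}(\OK)$. Dern and Krieg \cite{DK1}, \cite{DK2} found generators for the discriminants $-3,-4,-8$, and Williams \cite{W} settled the discriminants $-7$ and $-11$. He proved that the symmetric forms are generated by Maass lifts of weights
$$4,6,7,8,9,10,10,11,12 \;\; (d=7), \qquad 4,5,6,6,7,8,8,9,9,10,10,11,12 \;\; (d=11),$$
and he determined their relations, the skew-symmetric generators and the dimensions. His proof rests on Borcherds products, intersection numbers of Heegner divisors, higher pullbacks and the rings of paramodular forms of levels $1,2,3$. The relations were found from computed Fourier expansions.

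The purpose of this note is to derive these results by an elementary argument. The first nonzero Fourier--Jacobi coefficient of a modular form is a theta product times an elliptic function of two variables $z_1,z_2$. That function is a polynomial in $\wp(z_1+z_2)$, $\wp'(z_1+z_2)$ and one further function $s$, which has a simple pole along $z_1=0$. Counting poles along this line shows that the ring of possible leading coefficients is generated in Jacobi index at most one. Since $\OK$ is norm-Euclidean, the generators are coefficients of Maass lifts, and the generation theorem follows. The relations all come from the Weierstrass equation, and the skew-symmetric forms from a single Jacobian. For $d=7$ we recover the seven relations of \cite{W}. For $d=11$, where \cite{W} refers to an auxiliary file, we obtain a presentation by $33$ quadrics in closed form.

Several ideas are taken from earlier work. Bounding a ring of modular forms by its leading Fourier--Jacobi coefficients is the method of Aoki \cite{A1}, \cite{A2}. Wang and Williams applied it to root lattices \cite{WW1}, and Ibukiyama and Williams use Jacobi forms to find the dimensions for discriminant $-8$ \cite[Appendix A]{IW}. Weak Jacobi forms of rank two are studied by restriction to divisors in \cite{WW2}, where the function $s$ also appears. In \cite{WW3} (see also \cite{WW4}) Wang and Williams show, using Borcherds products, that symmetric forms with poles along the Siegel half-space form a polynomial ring on generators of weights $2,3,4,7,8$ or $2,3,4,5,6$, whose Jacobian is a Borcherds product. We meet generators of these weights and their Jacobian below, but we do not use that theorem. Our treatment of relations is an instance of toric degeneration \cite[Chapter 11]{S}. Apart from classical facts on elliptic functions, the only results we quote are the standard ones in section 2.

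Section 2 fixes notation. In section 3 we determine the possible leading coefficients. Sections 4 and 5 treat symmetric and skew-symmetric forms, and section 6 contains the dimension formulas.

\section{Preliminaries}

Throughout, $d \in \{7,11\}$ and
$$r = \frac{d-1}{2} \in \{3,5\}, \qquad \kappa = 10-r \in \{7,5\}, \qquad \omega = \frac{1+\sqrt{-d}}{2}.$$
We write $R = \CC[E_4,E_6]$ for the ring of elliptic modular forms of level one and $\Delta \in R$ for the discriminant. All rings and modules are direct sums over the weights.

\subsection{Hermitian modular forms of degree two}
On the Hermitian upper half-space $\mathbf{H}_2$ we use the coordinates
$$Z = \begin{pmatrix} \tau & \omega z_1 - \overline{\omega} z_2 \\ \overline{\omega} z_1 - \omega z_2 & w \end{pmatrix}, \qquad z = z_1+z_2, \quad q = e^{2\pi i \tau}, \quad \xi = e^{2\pi i w}.$$
In the basis $\omega, -\overline{\omega}$ the norm form of $\OK$ is
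$$Q(z_1,z_2) = \tfrac12 \big(z_1^2+z_2^2+rz^2\big).$$

A modular form of weight $k$ is a holomorphic function on $\mathbf{H}_2$ with $F((AZ+B)(CZ+D)^{-1}) = \det(CZ+D)^k F(Z)$ for all $\left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right) \in \mathrm{SU}_{2,2}(\OK)$. Suppose that $F(Z^T) = \varepsilon (-1)^k F(Z)$. As in \cite{W} we call $F$ \emph{symmetric} if $\varepsilon = 1$ and \emph{skew-symmetric} if $\varepsilon=-1$. The ring of all modular forms is the direct sum $\Msym \oplus \Mskew$ of these two parts. Transposition sends $(z_1,z_2)$ to $(-z_2,-z_1)$. Combining it with the law $F(UZU^T) = \det(U)^k F(Z)$ for $U = \left(\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right)$ and $U = \left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:sym}
F(\tau,z_2,z_1,w) = F(w,z_1,z_2,\tau) = \varepsilon F(\tau,z_1,z_2,w).
\end{equation}

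\subsection{Fourier--Jacobi expansions}
Call a function of $(\tau,z_1,z_2)$ \emph{regular} if it is a holomorphic function of $(q,z_1,z_2)$ on $\{|q|<1\} \times \CC^2$. By Koecher's principle every modular form of weight $k$ has an expansion $F = \sum_{n \ge 0} \phi_n(\tau,z_1,z_2) \xi^n$, where $\phi_n$ is a Jacobi form of weight $k$ and index $nQ$. In particular $\phi_n$ is regular. The least $n$ with $\phi_n \neq 0$ is the \emph{order} of $F$, and $\lt F = \phi_n \xi^n$ is its \emph{leading term}. Leading terms are multiplicative, so both notions extend to quotients of modular forms.

\subsection{Lifts}
Let $\phi$ be a holomorphic Jacobi form of weight $k \ge 4$ and index $Q$ with constant Fourier coefficient $c(0,0)$. Its \emph{Maass lift} is a symmetric modular form of weight $k$ with expansion
$$-\frac{B_k}{2k}c(0,0) E_k(\tau) + \phi\, \xi + O(\xi^2).$$
See \cite{G}, \cite{CG}, and \cite[Section 2.2]{WW3} for the translation from orthogonal to Hermitian forms. The Jacobi Eisenstein series of index $Q$ converges for even $k > 3$ and has $c(0,0)=1$. Hence there are Maass lifts $\mathcal{E}_4, \mathcal{E}_6$ with leading terms $E_4,E_6$.

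\subsection{Jacobians}
For a meromorphic form $F$ of weight $k$ let $DF$ be the column $(kF,\partial_{\tau}F,\partial_{z_1}F,\partial_{z_2}F,\partial_w F)^T$. Note that $D$ is a derivation. If $F_0,\dots,F_4$ are quotients of symmetric forms and have weights $k_i$, then
$$J(F_0,\dots,F_4) = \det(DF_0,\dots,DF_4)$$
is a meromorphic modular form of weight $4+\sum k_i$, by the chain rule (\cite{AI}, \cite[Section 2.3]{WW3}). It is skew-symmetric, because exchanging $z_1$ and $z_2$ exchanges two rows.

\section{Elliptic functions of two variables}

We suppress $\tau$ from the notation and write $f' = (2\pi i)^{-1} \partial_z f$. The theta function
$$\vartheta(z) = (e^{\pi i z} - e^{-\pi i z}) \prod_{n \ge 1} \frac{(1-q^n e^{2\pi i z})(1-q^n e^{-2\pi i z})}{(1-q^n)^2} = 2\pi i z + O(z^3)$$
is regular and transforms as a Jacobi form of weight $-1$ and index $1/2$. Its divisor is reduced and is the closure of $\{z \in \ZZ+\tau\ZZ\}$. So a regular function that vanishes on this set is $\vartheta$ times a regular function.

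\begin{defn}
An \emph{elliptic form} of weight $k$ is a meromorphic function $f(\tau,z_1,z_2)$ that transforms as a Jacobi form of weight $k$ and index $0$. We denote by $\cL(j,N)$ the graded $R$-module spanned by the elliptic forms that are symmetric in $z_1,z_2$ and for which $\vartheta(z_1)^j \vartheta(z_2)^j \vartheta(z)^N f$ is regular.
\end{defn}

For $j<0$ we have $\cL(j,N)=0$: when $z$ is fixed and generic, $f$ is an elliptic function of $z_1$ with a zero and no poles.

The basic elliptic forms are
$$x = \frac{\wp(z)}{(2\pi i)^2} \in \cL(0,2), \qquad y = -\frac{x'}{2} \in \cL(0,3), \qquad s = \frac{\vartheta'}{\vartheta}(z) - \frac{\vartheta'}{\vartheta}(z_1) - \frac{\vartheta'}{\vartheta}(z_2) \in \cL(1,1),$$
of weights $2,3,1$, and the antisymmetric form
\begin{equation}\label{eq:delta}
\delta = x(z_1)-x(z_2) = -\frac{\vartheta(z)\vartheta(z_1-z_2)}{\vartheta(z_1)^2\vartheta(z_2)^2}
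\end{equation}
of weight $2$. For fixed $z$ we have $\partial_{z_1} s = 2\pi i \delta$. The Weierstrass equation reads
\begin{equation}\label{eq:weier}
y^2 = x^3+ax+b, \qquad a = -E_4/48, \quad b = E_6/864.
\end{equation}

Put $p_{2i} = x^i$ and $p_{2i+3} = x^iy$ for $i \ge 0$, and put $p_1=0$. For $k \ne 1$ the form $p_k$ has weight $k$ and equals $(2\pi i z)^{-k}(1+O(z^2))$. Let
$$S_N = \{0,1,\dots,N\} \setminus \{1\}, \quad \text{so that} \quad S_M+S_N = S_{M+N} \;\text{ for } M,N \ge 3.$$
The products $p_k s^j$ with $k \neq 1$ are linearly independent over $R$, as their poles along $z_1=0$ and $z=0$ show. We order the pairs $(j,k)$ lexicographically. We say that $f$ has \emph{type} $(j,k)$ if it is $p_ks^j$ plus an $R$-linear combination of earlier products. By \eqref{eq:weier}, types add under multiplication.

\begin{lem}\label{lem:basis}
Let $n,N \ge 0$. For each $0 \le j \le n$ and $k \in S_{N+j}$, let $f_{j,k} \in \cL(j,N)$ be an elliptic form of type $(j,k)$. Then the $f_{j,k}$ are an $R$-basis of $\cL(n,N)$.
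\end{lem}
\begin{proof}
First let $g$ be an elliptic form that depends only on $\tau$ and $z$, with $\vartheta(z)^M g$ regular. The value $c$ of $\vartheta(z)^M g$ at $z=0$ lies in $R$, and it is zero if $M=1$ by the residue theorem. Therefore $\vartheta(z)^{M-1}(g - cp_M)$ is regular. By induction, $g$ is an $R$-linear combination of the $p_k$ with $k \in S_M$.

Now let $f \in \cL(j,N)$ and let $g$ be the restriction of $(-\vartheta(z_1))^j f$ to $z_1=0$. Since $z_2=z$ on that line, $\vartheta(z)^{N+j} g$ is regular. So $g$ is a combination of the $p_k$ with $k \in S_{N+j}$. The function $-\vartheta(z_1)s$ restricts to $1$, so for $f=f_{j,k}$ we get $p_k$ plus a combination of earlier $p_l$. After subtracting a combination of the $f_{j,k}$ from $f$ we may therefore assume that $g=0$. By periodicity and symmetry this means that $f \in \cL(j-1,N)$. Induction on $j$ shows that the $f_{j,k}$ span, and they are independent because their types are distinct.
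\end{proof}

Define
$$u = \Delta\, \vartheta(z_1)\vartheta(z_2)\vartheta(z)^r\, \xi, \qquad v = us.$$
Since $r$ is odd, $u/\xi$ transforms as a Jacobi form of weight $\kappa$ and index $Q$, without character. We set
$$\cA_n = u^n \cL(n,nr), \qquad \cB_n = \Delta \delta\, u^n \cL(n-2,nr+1), \qquad \cA = \bigoplus_{n \ge 0} \cA_n.$$

\begin{lem}\label{lem:lead}
If $F$ is symmetric of order $n$, then $\lt F \in \cA_n$. If $F$ is skew-symmetric of order $n$, then $\lt F \in \cB_n$, and in particular $n \ge 2$.
\end{lem}
\begin{proof}
Write $\lt F = \phi_n \xi^n$. By \eqref{eq:sym} the coefficient of $q^l\xi^n$ in $F$ is $\varepsilon$ times that of $q^n \xi^l$. It vanishes for $l<n$, and also for $l=n$ if $\varepsilon=-1$. In the symmetric case $\phi_n/\Delta^n$ is therefore regular, which says that the elliptic form $\lt F/u^n$ lies in $\cL(n,nr)$. In the skew-symmetric case $\phi_n/\Delta^{n+1}$ is regular and antisymmetric in $z_1,z_2$, hence divisible by $\vartheta(z_1-z_2)$. The claim then follows from \eqref{eq:delta}.
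\end{proof}

Since $\vartheta'/\vartheta$ is odd, we have $s = (2\pi i z)^{-1}+O(z)$ as $z \to 0$ with $z_1$ fixed. Consequently $p_ks-p_{k+1} = O(z^{1-k})$ for $k \ge 2$. It follows that the $d$ elements
\begin{equation}\label{eq:gens}
u_k = up_k \quad (k \in S_r), \qquad v_k = vp_k - up_{k+1} \quad (k \in S_{r+1})
\end{equation}
lie in $\cA_1$. Their weights are $\kappa+k$ and $\kappa+1+k$, and $u_0=u$, $v_0=v$. Consider a monomial of degree $n$ in these elements that has $j$ factors $v_{\ast}$ and whose indices have sum $k$. It is $u^n$ times an element of $\cL(j,nr)$ of type $(j,k)$, and we call $(j,k)$ the type of the monomial.

\begin{prop}\label{prop:A}
(i) The monomials of degree $n$ have the types $(j,k)$ with $0 \le j \le n$ and $k \in S_{nr+j}$. Any choice of one monomial of each type is an $R$-basis of $\cA_n$.

(ii) For $n \ge 2$, the module $\cB_n$ has an $R$-basis consisting of products of some $\Delta\delta u^2p_l$, $l \in S_d$, with a monomial of degree $n-2$. After division by $\Delta \delta u^n$ there is one of each type $(j,k)$ with $0 \le j \le n-2$ and $k \in S_{nr+1+j}$.
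\end{prop}
\begin{proof}
The sum of $n-j$ copies of $S_r$ and $j$ copies of $S_{r+1}$ is $S_{nr+j}$, so (i) follows from Lemma \ref{lem:basis}. For (ii), replace two copies of $S_r$ by $S_d = S_{2r+1}$.
\end{proof}

\section{Symmetric Hermitian modular forms}

\subsection{Generators}
By Proposition \ref{prop:A}, the ring $\cA$ is generated by $a$, $b$ and the $u_k,v_k$.

\begin{lem}\label{lem:lift}
Each $g \in \{a,b,u_k,v_k\}$ is the leading term of a Maass lift $\tilde g$.
\end{lem}
\begin{proof}
For $a$ and $b$ take multiples of $\mathcal{E}_4$ and $\mathcal{E}_6$. For $g \in \cA_1$ it is enough to show that $g/\xi$ is a Jacobi cusp form. It is $\Delta$ times a regular function, so its Fourier coefficients $c(n,\ell)$, $\ell \in \OK^{\#}$, vanish for $n<1$. By the elliptic transformation law, $c(n,\ell)$ depends only on $n - N_{K/\QQ}(\ell)$ and the class of $\ell$ modulo $\OK$. As $\OK$ is norm-Euclidean, every class contains an element of norm less than $1$. Hence $c(n,\ell) \neq 0$ implies $n - N_{K/\QQ}(\ell)>0$.
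\end{proof}

\begin{thrm}\label{thm:gens}
The ring $\Msym$ is generated by the Maass lifts $\mathcal{E}_4,\mathcal{E}_6,\tilde u_k,\tilde v_k$. Their weights are
$$4,6,7,8,9,10,10,11,12 \;\; (d=7), \qquad 4,5,6,6,7,8,8,9,9,10,10,11,12 \;\; (d=11).$$
More precisely, a form of order $n$ is a $\CC[\mathcal{E}_4,\mathcal{E}_6]$-linear combination of monomials of degree at least $n$ in the $\tilde u_k,\tilde v_k$. The same holds for any symmetric forms with the same leading terms as these generators.
\end{thrm}
\begin{proof}
Let $F$ have order $n$. By Lemma \ref{lem:lead} and Proposition \ref{prop:A}, $\lt F$ is an $R$-linear combination of monomials of degree $n$ in the $u_k,v_k$. Subtracting the same expression in the lifts leaves zero or a form of larger order. The process stops, because $\cA_n$ is zero in weights below $\kappa n$.
\end{proof}

\subsection{Relations}
The elements $x,y,a,u,v$ generate a polynomial ring, with $R$-basis $p_ku^iv^j$. It contains $b = y^2-x^3-ax$, and therefore it contains $\cA$. By \eqref{eq:gens}, multiplication by $x$ carries the top row of the following matrix to its bottom row:
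\begin{equation}\label{eq:matrix}
\begin{pmatrix} u_0 & v_0 & v_2 \\ u_2 & v_2+u_3 & v_4 \end{pmatrix} \;\; (d=7), \qquad
\begin{pmatrix} u_0 & u_2 & u_3 & v_0 & v_2 & v_3 & v_4 \\ u_2 & u_4 & u_5 & v_2+u_3 & v_4 & v_5 & v_6 \end{pmatrix} \;\; (d=11).
\end{equation}
So the $(2 \times 2)$-minors are relations. Substituting $v_2 = vx-uy$, $v_3 = vy-ux^2$, $v_4 = xv_2$ and using \eqref{eq:weier}, we see that the following are relations as well:
\begin{align*}
\rho_1 &= u_3v_0 - u_0v_3 - u_2^2, \\
\rho_2 &= u_2v_3 - u_3v_2 - u_0(au_2+bu_0), \\
\rho_3 &= u_3v_3 - u_2v_4 - v_0(au_2+bu_0), \\
\rho_4 &= v_3^2 - v_2v_4 - a(v_0v_2+u_0v_3) - b(v_0^2-u_0u_2).
\end{align*}
For $d=11$, all the $u_k,v_k$ that occur here are in the top row of \eqref{eq:matrix}. Replacing one of the two factors in each term by the entry below it gives a relation $x\rho_m$, and replacing both gives a relation $x^2\rho_m$. Modulo the minors it does not matter which factor is chosen.

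\begin{prop}\label{prop:rel}
The ideal of relations among the generators $a,b,u_k,v_k$ of $\cA$ is generated by the minors of \eqref{eq:matrix} and the $x^i\rho_m$ with $0 \le i \le r-3$ and $1 \le m \le 4$. These are $7$ relations for $d=7$ and $33$ for $d=11$.
\end{prop}
\begin{proof}
Regard the $u_k,v_k$ as indeterminates over $R$ and let $I$ be the ideal in question. Call two monomials of the same degree and type \emph{equivalent} if their difference is congruent modulo $I$ to an $R$-linear combination of monomials of that degree and of smaller type. This is compatible with multiplication. It suffices to show that all monomials of a given degree and type are equivalent. For then the quotient by $I$ is spanned by one monomial of each degree and type, and these are independent in $\cA$ by Proposition \ref{prop:A}.

\emph{Degree two.} The minors move $2$ from the index of one factor to the index of the other, so it remains only to change the parities of both indices.
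\begin{itemize}
\item For products $u_{\ast}v_{\ast}$ with odd index sum, both parity patterns occur only for the sums $3,5,\dots,2r-1$. They are linked by the $x^i\rho_1$ and $x^i \rho_2$.
\item For products $u_{\ast}v_{\ast}$ and $v_{\ast}v_{\ast}$ with even index sum, both patterns occur only for the sums $6,8,\dots,2r$. They are linked by the $x^i\rho_3$ and $x^i\rho_4$.
\item For products $u_{\ast}u_{\ast}$, two patterns occur only for $d=11$ and the sums $6$ and $8$. They are linked by
$$x\rho_1+\rho_2 = u_3^2-u_2u_4-u_0(au_2+bu_0), \qquad x^2\rho_1+x\rho_2 = u_3u_5-u_4^2-u_2(au_2+bu_0).$$
\end{itemize}

\emph{Higher degree.} We may now change any two indices of a monomial as long as their sum is preserved. Moreover $u_2^3$ is equivalent to $u_0u_3^2$, since
$$u_0u_3^2-u_2^3-u_0^2(au_2+bu_0) = u_2\rho_1+u_0\rho_2-u_3\big(u_2v_0-u_0(v_2+u_3)\big) \in I.$$
Write monomials with the factors $v_{\ast}$ first, and let $c_1 \ge c_2 \ge \dots$ be the largest allowed indices, each $r+1$ or $r$. In a given equivalence class choose the lexicographically largest sequence of indices. Suppose its first entry below the maximum is $e<c_i$, and that some later entry $e'$ is nonzero. None of the replacements
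$$(e,e') \to (e',0) \;\text{ if } e=0, \qquad (e,e') \to (e+1,e'-1), \qquad (e,e') \to (e+2,e'-2)$$
can be allowed, and this forces $e = c_i-1$ and $e'=2$. There cannot be two such later entries, because $(c_i-1,2,2)$ is equivalent to $(c_i,3,0)$. This holds through $(c_i-2,3,2)$ if $c_i \ge 4$, and by the cubic relation if $c_i=3$. The sequence is therefore $(c_1,c_2,\dots)$ itself or has one of the shapes
$$(c_1,\dots,c_{i-1},e,0,\dots,0), \qquad (c_1,\dots,c_{i-1},c_i-1,2,0,\dots,0).$$
Since $e \neq 1$, such a sequence is determined by its sum.
\end{proof}

We now show that these relations hold among modular forms, and not merely among leading terms. Let $f \mapsto \mathbf{f}$ be the homomorphism from $\CC[x,y,a,u,v]$ to quotients of symmetric forms that is defined by
$$\bx = \tilde u_2/\tilde u_0, \qquad \by = \tilde u_3/\tilde u_0, \qquad \ba = \tilde a, \qquad \bu = \tilde u_0, \qquad \bv = \tilde v_0.$$
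For nonzero $f$ of a given weight, $\lt \mathbf{f}$ is the part of $f$ of lowest degree in $u,v$. In particular the homomorphism is injective.

\begin{thrm}\label{thm:iso}
The map $f \mapsto \mathbf{f}$ restricts to an isomorphism $\cA \cong \Msym$. Thus $\Msym$ is generated by $\ba,\bb,\bu_k,\bv_k$, and the ideal of relations is the one in Proposition \ref{prop:rel}. For $d=7$ these generators are the Maass lifts $\tilde a,\tilde b,\tilde u_k,\tilde v_k$.
\end{thrm}
\begin{proof}
By Theorem \ref{thm:gens} we only need to show that $\mathbf{g}$ is holomorphic for each generator $g$. For $g=a,u_0,u_2,u_3,v_0$ we have $\mathbf{g} = \tilde g$. We treat the others in the order given by the identities
$$uv_2 = u_2v_0-u_0u_3, \qquad uv_3 = u_3v_0-u_2^2, \qquad uu_k = u_2u_{k-2}, \quad uv_k = u_2v_{k-2} \;\; (k \ge 4),$$
$$u^2b = u_2v_3-u_3v_2-au_0u_2.$$
Put $e=2$ if $g=b$ and $e=1$ otherwise. By induction $F = \bu^e(\mathbf{g}-\tilde g)$ is holomorphic. Since $\mathbf{g}$ and $\tilde g$ have the same leading term, $F$ is zero or has order at least $3$. By Theorem \ref{thm:gens} it is a combination of monomials of degree at least $3$ in the $\tilde u_k,\tilde v_k$.

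The lift $\bu = \tilde u_0$ has weight $\kappa$ and the other $\tilde u_k, \tilde v_k$ have larger weight. So a monomial of degree at least $3$ that is not divisible by $\bu^e$ has weight at least $3\kappa+4-e$. But the weight of $F$ is at most $\kappa+12$ if $e=1$, and it is $2\kappa+6$ if $e=2$. Since $\kappa \ge 5$, this is less than $3\kappa+4-e$ in both cases. Hence $\bu^e$ divides $F$, and $\mathbf{g}$ is holomorphic. For $d=7$ the weight of $F$ is less than $3\kappa = 21$, so $F=0$.
\end{proof}

\begin{rem}\label{rem:dict}
To compare with \cite[Theorem 7]{W}, let $d=7$ and put $\mathcal{E}_4 = -48\ba$, $\mathcal{E}_6 = 864\bb$ and
$$b_7 = \bu_0, \quad m_8 = -2\bv_0, \quad m_9 = 12\bu_2, \quad m_{10}^{(1)} = -24\bv_2, \quad m_{10}^{(2)} = -2\bu_3,$$
$$m_{11} = 12\bv_3+\tfrac{1}{12}\mathcal{E}_4\bu_0, \qquad m_{12} = -24\bv_4+\tfrac16 \mathcal{E}_4\bv_0.$$
Up to nonzero scalars these are the lifts used there, as the coefficients of $q\xi$ show. Let $\mu_{ij}$ be the minor of \eqref{eq:matrix} on columns $i,j$. Under this substitution the seven relations printed in \cite{W} become, in order, nonzero multiples of
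$$\mu_{12}, \quad \rho_1, \quad \mu_{13}, \quad \rho_2, \quad \mu_{23}, \quad \rho_3 \ (\text{modulo } \mu_{12}), \quad \rho_4.$$

For either field, Lemmas \ref{lem:lead} and \ref{lem:lift} identify $\cA_1$ with the $R$-module of Jacobi cusp forms of index $Q$. So in Theorem \ref{thm:gens} one may lift any homogeneous basis of this module, such as the one tabulated in \cite{W} for $d=11$. For that field the relations above refer to the generators $\mathbf{g}$, which may differ from the lifts $\tilde g$ by terms of higher order.
\end{rem}

\section{Skew-symmetric Hermitian modular forms}

The Jacobian
$$\Psi = J(\ba,\by,\bx,\bu,\bv)$$
is a skew-symmetric meromorphic form of weight $2\kappa+14 = 35-d$.

\begin{thrm}\label{thm:skew}
The forms $\bp_k\Psi$, $k \in S_d$, are holomorphic, and they generate $\Mskew$ as a module over $\Msym$. Their weights are $28,30,31,\dots,35$ for $d=7$ and $24,26,27,\dots,35$ for $d=11$.
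\end{thrm}
\begin{proof}
Applying $D$ to $\by^2 = \bx^3+\ba\bx+\bb$ shows that $D\by$, and hence every $D\bp_k$, is a combination of $D\ba,D\bb,D\bx$ with meromorphic coefficients. It also gives
\begin{equation}\label{eq:jac}
J(\ba,\bb,\bx,\bu,\bv) = 2\by\Psi, \quad \text{and therefore} \quad J(\ba,\bb,\bx,\bu_r,\bv_{r+1}) = 2\bp_r\bp_{r+1}\by\Psi.
\end{equation}

Let $\nu$ be the order of vanishing along an irreducible divisor in $\mathbf{H}_2$. Recall that $\ba,\bb,\bu_k,\bv_k$ are holomorphic. If $\nu(\bx) \ge 0$, then $\nu(\by) \ge 0$ by the Weierstrass equation, so $\nu(\bp_k \Psi) \ge 0$ by the definition of $\Psi$. If $\nu(\bx)<0$, then the same equation gives $\nu(\bx)=-2e$ and $\nu(\by)=-3e$ for an integer $e \ge 1$, so $\nu(\bp_k) = -ke$. In the second Jacobian of \eqref{eq:jac} only the column $D\bx$ has a pole, and its order is at most $2e+1$. Hence
$$\nu(\Psi) \ge -(2e+1)+(2r+1)e+3e \ge de,$$
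and again $\nu(\bp_k\Psi) \ge 0$ for $k \in S_d$. These forms have no polar divisor, so they are holomorphic.

Next we compute the leading term. We have $J(a,b,x,u,v) = -uJ(a,b,x,s,u)$. In the coordinates $(\tau,z,z_1,w)$ the last determinant is block triangular, and up to sign it equals
$$(4a\,\partial_{\tau}b-6b\,\partial_{\tau}a) \cdot \partial_z x \cdot \partial_{z_1}s \cdot \partial_w u.$$
This is a nonzero constant times $\Delta \cdot y \cdot \delta \cdot u$. By \eqref{eq:jac}, $\lt(\bp_k\Psi)$ is therefore a nonzero constant times $\Delta\delta u^2p_k$. By Lemma \ref{lem:lead} and Proposition \ref{prop:A}(ii), the leading term of any skew-symmetric form can be cancelled by an $\Msym$-linear combination of the $\bp_k \Psi$. We conclude as in Theorem \ref{thm:gens}.
\end{proof}

\begin{rem}
The skew-symmetric forms of weight $35-d$ are the multiples of $\Psi$, so $\Psi$ is proportional to the Borcherds product called $b_{28}$ or $b_{24}$ in \cite{W}. Up to scalars, the forms $\bx^i\Psi$ and $\bx^i\by\Psi$ are the generators of \cite[Propositions 8 and 11]{W}.
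\end{rem}

\section{Dimension formulas}

\begin{thrm}
Let
$$G_1 = \frac{1}{(1-t^2)(1-t^3)(1-t^4)(1-t^{\kappa})(1-t^{\kappa+1})}, \qquad G_2 = \frac{1}{(1-t)(1-t^4)(1-t^6)(1-t^{10})(1-t^{12})}.$$
Then
$$\sum_{k \ge 0} \dim M_k^{sym}\, t^k = G_1 - tG_2 + \frac{t}{(1-t^4)(1-t^6)}, \qquad \sum_{k \ge 0} \dim M_k^{skew}\, t^k = t^{35-d}G_1-t^{36}G_2.$$
\end{thrm}
\begin{proof}
We have shown that the leading terms of symmetric and skew-symmetric forms of order $n$ are exactly the nonzero homogeneous elements of $\cA_n$ and $\cB_n$. So we may count the $R$-bases in Proposition \ref{prop:A}. With $\sigma_N = \sum_{k \in S_N}t^k$, their weights are enumerated by
$$\sum_{i,j \ge 0} t^{\kappa i+(\kappa+1)j}\sigma_{ri+(r+1)j} \qquad \text{and} \qquad t^{35-d}\sum_{i,j \ge 0} t^{\kappa i+(\kappa+1)j}\sigma_{d+ri+(r+1)j}.$$
For $N \ge 1$ we have
$$\sigma_N = \frac{1-t^6}{(1-t^2)(1-t^3)}-\frac{t^{N+1}}{1-t},$$
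and for $N=0$ one must add $t$ on the right. Now sum the geometric series, using $\kappa+r=10$, and divide by $(1-t^4)(1-t^6)$.
\end{proof}

Adding the two series gives the formulas of \cite[Section 6]{W}. For $d=7$ the sum is $P(t)$ divided by $(1-t^4)(1-t^6)(1-t^7)(1-t^{10})(1-t^{12})$, where
$$P(t) = 1+t^8+t^9+t^{10}+t^{11}+t^{16}+t^{18}+t^{19}+t^{24}+t^{27}+2t^{32}+t^{33}+t^{34}+2t^{35}-t^{42}+t^{43}.$$
For $d=11$ it is $P(t)$ divided by $(1-t^4)(1-t^5)(1-t^6)^2(1-t^{12})$, where
\begin{align*}
P(t) &= 1+t^7+2t^8+2t^9+2t^{10}+t^{11}-t^{13}-t^{14}-t^{15}+t^{17}+2t^{18}+2t^{19}+t^{20} \\
&\quad -t^{22}-t^{23}-t^{24}-t^{25}+t^{26}+2t^{27}+2t^{28}+2t^{29}+2t^{30}+t^{31}-t^{36}+t^{37}.
\end{align*}

\end{document}
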